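\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\def\A{\mathbb A}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\K{\mathbb K}\def\P{\mathbb P}\def\Ga{\mathbb G_a}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Additive actions in complexity one]{On additive actions on complete varieties with a torus action of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Montero asked whether the criterion of Arzhantsev and Romaskevich for a toric variety to be an equivariant completion of~$\Ga^n$ extends to torus actions of complexity one. We give such an extension for actions normalized by the torus, and for all actions in dimension at most three. In higher dimensions we show that no extension exists: the answer is not determined by the combinatorial data of the variety, and it is NP-hard to find.
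\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. An \emph{additive action} on an irreducible variety $X$ of dimension $n$ is a faithful action of the vector group $\Ga^n$ that has a dense orbit. If a torus $T$ acts on $X$, an additive action is called \emph{normalized} when $T$ normalizes its image in $\Aut(X)$.

Hassett and Tschinkel~\cite{HT} described additive actions on projective spaces in terms of local algebras, and Chambert-Loir and Tschinkel~\cite{CLT} proved Manin's conjecture for smooth projective varieties carrying such an action. It is known which flag varieties~\cite{A}, singular del Pezzo surfaces~\cite{DL} and smooth Fano threefolds~\cite{HM} have an additive action. A survey is given in~\cite{AZ}.

For a complete toric variety the existence problem was solved by Arzhantsev and Romaskevich~\cite{AR} by means of Demazure roots. They proved that the following conditions are equivalent:
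\begin{itemize}
\item[(N)] $X$ has a normalized additive action;
\item[(A)] $X$ has an additive action;
\item[(U)] some unipotent subgroup of $\Aut(X)$ has an open orbit on $X$.
\end{itemize}
In terms of the fan, the conditions say that $n$ primitive ray generators form a lattice basis and all the others lie in the negative octant of this basis; see~\cite[Proposition~1]{Dz1}.

Huang and Montero~\cite[Question~9.3]{HM} asked whether this criterion can be extended to projective varieties with a torus action of complexity one, that is, with a faithful action of a torus of dimension $n-1$. Such varieties are described by points on a curve together with combinatorial data~\cite{AHS,HS}. Their $\Ga$-actions normalized by the torus were studied in~\cite{Li}, and their automorphism groups in~\cite{AHHL}. For surfaces, the actions of two-dimensional groups with an open orbit were determined by Hausen and Hummel~\cite{HH}.

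In this paper we answer the question of Huang and Montero. Condition~(U) forces $X$ to be rational, so we assume this. Then each invariant prime divisor on $X$ is either horizontal or lies, with some multiplicity, over a point of the rational quotient $\P^1$. A \emph{frame} on $X$ consists of two points $p,q\in\P^1$, one divisor of multiplicity one over every other point, and $n$ further invariant divisors $D_1,\ldots,D_n$ whose vectors form a basis of a certain lattice; see Section~\ref{s2}.

\begin{thm*}
Let $X$ be a normal complete rational variety of dimension $n$ with a torus action of complexity one.
\begin{enumerate}
\item Condition \textup{(N)} holds if and only if $X$ has a frame such that every invariant prime divisor $D$ outside the frame has the following properties. Its vector has coordinates $-w_1,\ldots,-w_n$ with all $w_i\ge0$. If $D$ lies with multiplicity $l$ over a point different from $p$ and $q$, then $w_i\ge l$ for every vertical $D_i$.
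\item If $n\le3$, then \textup{(A)} is equivalent to \textup{(N)}. For every $n\ge4$ there is a smooth projective $X$ satisfying \textup{(A)} but not \textup{(N)}.
\item There are projective varieties $X_a$ of dimension seven, depending on distinct points $a_1,\ldots,a_4\in\K$ and all having the same combinatorial data, such that $X_a$ satisfies \textup{(A)} if and only if $a_1+a_3=a_2+a_4$.
\item It is NP-hard to decide \textup{(A)} from the list of vectors of invariant divisors, even for projective varieties with only three special points on $\P^1$.
\end{enumerate}
\end{thm*}

Thus the toric criterion extends to normalized actions, and to all actions up to dimension three. By~(3), there is no purely combinatorial criterion for~(A) in general. We also give a criterion for~(U) in all dimensions.

For example, the vector fields
\begin{equation}\label{four}
\partial_s+(t^2-u)\partial_z,\qquad \partial_t+2t\,\partial_u,\qquad \partial_u-s\,\partial_z,\qquad \partial_z
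\end{equation}
on $\A^4$ commute. Let a three-dimensional torus scale $s,t,u$ independently and scale $z$ like $st^2$. We construct a completion of $\A^4$ with two boundary divisors to which both the torus and the fields~\eqref{four} extend, but which has no normalized additive action. The field $\partial_t+2t\,\partial_u$ is of the kind used in~\cite{Dz1,Dz2} to produce non-normalized actions on toric varieties. In complexity one such fields turn out to be needed for existence.

Section~\ref{s2} introduces frames and the associated coordinates, and Section~\ref{s3} describes vector fields in these coordinates. The criteria for (N) and (U) are proved in Section~\ref{s4}. In Section~\ref{s5} we construct varieties with a given boundary. Section~\ref{s6} contains the proofs of assertions (2)--(4), and Section~\ref{s7} collects some consequences.

\section{Torus actions of complexity one}\label{s2}

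From now on, $X$ is a normal complete rational variety of dimension $n$, and $T$ is a torus of dimension $n-1$ acting faithfully on $X$. Let $M$ be the character lattice of $T$. We recall some standard facts; see~\cite{AHS,HS}.

The field $\K(X)$ is generated by $T$-eigenfunctions, and $\K(X)^T=\K(\P^1)$. For an invariant prime divisor $D$ we write $\deg_D=-\ord_D$. The degree of a sum of eigenfunctions of distinct weights is the maximum of their degrees. In particular, $D$ is determined by the degrees of eigenfunctions.

The divisor $D$ is \emph{horizontal} if $\ord_D$ vanishes on $\K(\P^1)^\times$. Otherwise the restriction of $\ord_D$ is $l\cdot\ord_a$ for some $a\in\P^1$ and $l\ge1$. In this case $D$ is \emph{vertical} and \emph{lies over $a$ with multiplicity $l$}. There are finitely many horizontal divisors. Outside a finite set of \emph{special} points, every point has exactly one divisor over it, of multiplicity one.

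Choose distinct points $p,q\in\P^1$ and a function $\varphi$ on $\P^1$ with divisor $p-q$. Suppose that for each $a\ne p,q$ a divisor $D_a$ of multiplicity one over $a$ is chosen. Let $\Lambda$ be the group of eigenfunctions of order zero along all $D_a$, taken modulo constants. Any eigenfunction can be moved into $\Lambda$ by multiplying it by a function on $\P^1$. So $\Lambda$ is an extension of $M$ by $\Z\varphi$, and it is a lattice of rank $n$. We call $\ord_D\in\Hom(\Lambda,\Z)$ the \emph{vector} of an invariant divisor $D$.

\begin{definition}
A \emph{frame} consists of $p$, $q$ and the divisors $D_a$ as above, together with divisors $D_1,\ldots,D_n$, each horizontal or lying over $p$ or $q$, whose vectors form a basis of $\Hom(\Lambda,\Z)$.
\end{definition}

Up to the choice of non-special points as $p$ or $q$, there are only finitely many frames.

\begin{definition}
A \emph{coordinate system} on $X$ is a tuple of eigenfunctions $x_1,\ldots,x_n$ generating $\K(X)$ such that every prime divisor on $\A^n=\Spec\K[x_1,\ldots,x_n]$ is, as a valuation, a prime divisor on $X$. The other prime divisors on $X$ are the \emph{boundary divisors}.
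\end{definition}

Boundary divisors are finite in number and hence invariant. The functions regular outside the boundary are exactly the polynomials in $x_1,\ldots,x_n$. The weights $\chi_i$ of the $x_i$ generate $M$, so they satisfy one primitive relation $\sum r_i\chi_i=0$, and the monomial $x^r$ generates $\K(X)^T$.

\begin{proposition}\label{frames}
The basis of $\Lambda$ dual to the vectors of $D_1,\ldots,D_n$ is a coordinate system. Its boundary divisors are the invariant prime divisors outside the frame, and $r_i\ne0$ if and only if $D_i$ is vertical. Every coordinate system arises in this way.
\end{proposition}

\begin{proof}
Every eigenfunction is a product of an element of $\Lambda$ and a function of $\varphi$. So the dual basis $x_1,\ldots,x_n$ generates $\K(X)$, and we may assume that $\varphi=x^r$. Then $r_i=\ord_{D_i}\varphi$.

The invariant prime divisors on $\A^n$ are $\{x_i=0\}$ and $\{x^r=b\}$ for $b\in\K^\times$. On eigenfunctions, their valuations agree with those of the divisors of the frame. The varieties $X$ and $\A^n$ share an invariant open subset, so they have the same non-invariant prime divisors. Conversely, given a coordinate system, the divisors $\{x_i=0\}$ and $\{x^r=b\}$ form a frame.
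\end{proof}

\section{Boundary divisors and locally nilpotent derivations}\label{s3}

The group $G=\Aut^0(X)$ is algebraic, and its Lie algebra is the algebra of global vector fields~\cite{MO}. It is linear because $X$ is rational. Recall that orbits of a unipotent group are affine spaces and are closed in any affine variety on which the group acts. Recall also that if $\xi$ is a locally nilpotent derivation of a domain and $f$ divides $\xi f$, then $\xi f=0$; see~\cite[Chapter~1]{Fr}.

Fix a coordinate system, write $\K[x]$ for its polynomial ring and put $\partial_i=\partial/\partial x_i$.

\begin{definition}
A derivation $\xi$ of $\K[x]$ is \emph{admissible at} a boundary divisor $D$ if $\deg_D\xi f\le\deg_Df$ for all $f\in\K(X)$. It is \emph{admissible} if this holds for all boundary divisors. A Lie algebra of derivations is \emph{transitive} if its values span the tangent space at the origin.
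\end{definition}

\begin{lemma}\label{integrate}
Admissible derivations form the Lie algebra of the stabilizer in $G$ of all boundary divisors. A transitive Lie algebra of admissible locally nilpotent derivations is the Lie algebra of a unipotent subgroup of $G$ whose open orbit on $X$ is $\A^n$.
\end{lemma}

\begin{proof}
Admissibility at $D$ means that the vector field is regular at the generic point of $D$ and tangent to $D$. Since $X$ is normal, a vector field regular in codimension one is regular. This proves the first assertion.

The stabilizer acts faithfully and rationally on $\K[x]$. So an element of its Lie algebra is nilpotent exactly when it is locally nilpotent on $\K[x]$, and a subalgebra of such elements integrates to a unipotent subgroup. If the subalgebra is transitive, the orbit of the origin is open and closed in $\A^n$. Thus $\A^n$ is a homogeneous space equivariantly birational to $X$, so it is the open orbit.
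\end{proof}

\begin{lemma}\label{test}
A derivation $\xi$ is admissible at $D$ if and only if $\deg_D\xi x_i\le\deg_Dx_i$ for all $i$ and, in case $D$ lies with multiplicity $l$ over a point $x^r=b\in\K^\times$, also $\deg_D\xi(x^r)\le-l$.
\end{lemma}

\begin{proof}
Necessity is clear, since $\deg_D(x^r-b)=-l$. For sufficiency it is enough to show that $\deg_D(\xi f/f)\le0$ for eigenfunctions $f$. Up to a constant, such a function is a product of powers of the $x_i$ and of functions $x^r-b'$ with $b'\in\K^\times$. We have $\deg_D\xi(x^r)\le\deg_Dx^r$, and $\deg_Dx^r\le\deg_D(x^r-b')$ unless $D$ lies over $b'$. The remaining case is covered by the last condition.
\end{proof}

The next two lemmas do not depend on the chosen coordinate system.

\begin{lemma}\label{linear}
Suppose that a torus $S\subset G$ normalizes a unipotent subgroup $N\subset G$ with an open orbit $O$. Then $O$ is $S$-equivariantly isomorphic to an $S$-module.
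\end{lemma}

\begin{proof}
The group $SN$ acts transitively on $O$. A point stabilizer surjects onto $SN/N$, so it contains a conjugate of $S$. Hence $S$ fixes a point $o\in O$. Choose $S$-stable subalgebras $\Lie N_o=\mathfrak n_0\subset\dots\subset\mathfrak n_n=\Lie N$, each an ideal of codimension one in the next, and eigenvectors $\xi_i\in\mathfrak n_i\setminus\mathfrak n_{i-1}$. Then $(t_1,\ldots,t_n)\mapsto\exp(t_n\xi_n)\cdots\exp(t_1\xi_1)\,o$ is the required isomorphism.
\end{proof}

\begin{lemma}\label{conjugate}
Suppose that a coordinate system has a $T$-stable transitive Lie algebra $\mathfrak n$ of admissible locally nilpotent derivations. Then there is a maximal unipotent subgroup $U\subset G$, normalized by $T$, such that $\Lie U$ contains $\mathfrak n$ and consists of admissible locally nilpotent derivations. Every additive action is conjugate to a subgroup of $U$. If \textup{(N)} holds, then $U$ contains a normalized additive action.
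\end{lemma}

\begin{proof}
Let $B$ be a Borel subgroup containing $T$ and $\exp\mathfrak n$, and let $U$ be its unipotent radical. The open orbit of $U$ is affine and contains the orbit $\A^n$ of $\exp\mathfrak n$ as an open and closed subset. So the two orbits coincide, and $U$ preserves the boundary divisors. This gives the first two assertions, as maximal unipotent subgroups are conjugate.

Let $H$ be a normalized additive action and let $S\supset T$ be a maximal torus of $B$. There is $g\in G$ with $gHg^{-1}\subset U$ and $gTg^{-1}\subset S$. If $S=T$, then $gHg^{-1}$ is normalized. Otherwise $\dim S=n$. By Lemma~\ref{linear}, the open orbit has coordinates $y_1,\ldots,y_n$ with independent $S$-weights. Up to a scalar, $\partial/\partial y_i$ is the only polynomial vector field of its weight. As $\Lie U$ is $S$-stable and transitive, it contains all these fields, and they span a normalized additive action.
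\end{proof}

\begin{lemma}\label{straighten}
Let $\mathfrak h$ be a commutative Lie algebra of derivations of $\K[x]$. Let $A=\K[y_1,\ldots,y_k]$ be an $\mathfrak h$-stable polynomial subalgebra such that the restrictions of elements of $\mathfrak h$ to $A$ are exactly the constant vector fields. If $f\in\K[x]$ and $\mathfrak hf\subset A$, then $\mathfrak h(f-P)\subset\K$ for some $P\in A$.
\end{lemma}

\begin{proof}
Choose $\xi_i\in\mathfrak h$ restricting to $\partial/\partial y_i$. By commutativity the form $\sum(\xi_if)\,dy_i$ is closed, so it equals $dP$ with $P\in A$. Then $\xi_i(f-P)=0$. If $\xi\in\mathfrak h$ vanishes on $A$, then $\xi_i(\xi f)=\xi(\xi_if)=0$ for all $i$, so $\xi f$ is constant.
\end{proof}

\section{Varieties with an open orbit of a unipotent group}\label{s4}

We begin with assertion~(1) of the Theorem.

\begin{theorem}\label{normalized}
Condition \textup{(N)} holds if and only if $X$ has a coordinate system such that for every boundary divisor $D$:
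\begin{enumerate}
\item $\deg_Dx_i\ge0$ for all $i$;
\item if $D$ lies with multiplicity $l$ over a point $x^r=b\in\K^\times$, then $\deg_Dx_i\ge l$ whenever $r_i\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $H$ is a normalized additive action. By Lemma~\ref{linear}, its open orbit contains a $T$-fixed point, and this identifies the orbit $T$-equivariantly with $\Lie H$. We get a coordinate system in which $\Lie H$ is spanned by $\partial_1,\ldots,\partial_n$, and these fields are admissible. Conversely, if all $\partial_i$ are admissible in some coordinate system, they give a normalized additive action by Lemma~\ref{integrate}.

It remains to apply Lemma~\ref{test}. We have $\partial_ix_i=1$ and $\partial_i(x^r)=r_ix^r/x_i$, and $\deg_Dx^r=0$ in the situation of~(2).
\end{proof}

By Proposition~\ref{frames}, this is the criterion stated in the Introduction. The difference between (N) and (U) comes from coordinate systems of one particular kind.

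\begin{definition}
A coordinate system $x_1,\ldots,x_{n-1},z$ is \emph{special} if $z$ has the same weight as a monomial $x^c$, where $c\in\Z_{\ge0}^{n-1}$ and $\sum c_i\ge2$. In this case we put
\[
z_a=z-ax^c,\qquad \delta_{i,b}=\partial_i+b\,\partial_i(x^c)\,\partial_z\qquad(a,b\in\K).
\]
A boundary divisor $D$ \emph{pins $x_i$ at $a$} if $c_i>0$ and $\deg_Dz_a<\deg_D(x^c/x_i)$. A special system is \emph{transitive} if all $x_i$ and all $z_a$ have non-negative degree at every boundary divisor, and no variable is pinned at two different points.
\end{definition}

In a special system, every function $\deg_D$ is the weighted degree with respect to the variables $x_1,\ldots,x_{n-1},z_a$ for a suitable $a$. If $D$ lies over a finite value of $z/x^c$, then $a$ is this value; otherwise any $a$ works. Admissibility at $D$ can therefore be checked on these $n$ variables.

\begin{theorem}\label{unipotent}
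Condition \textup{(U)} holds if and only if \textup{(N)} holds or $X$ has a transitive special system. A transitive special system satisfies the hypothesis of Lemma~\ref{conjugate}. Given such a system, \textup{(N)} holds if and only if all pinned variables are pinned at the same point.
\end{theorem}

\begin{proof}
Assume (U). Let $U$ be the unipotent radical of a Borel subgroup containing $T$, and put $\mathfrak u=\Lie U$. By Lemma~\ref{linear}, the open orbit of $U$ gives a coordinate system. The algebra $\mathfrak u$ consists of admissible locally nilpotent derivations, and it is $T$-stable and transitive. So for each $i$ it contains a field $\xi_i$ of weight $-\chi_i$ whose value at the origin is $\partial_i$. This field is a combination of terms $x^m\partial_j$ with
\[
m=kr+e_j-e_i\ge0,\qquad k\in\Z,
\]
where $e_1,\ldots,e_n$ is the standard basis of $\Z^n$. Write $r=r_+-r_-$ with $r_\pm\ge0$ of disjoint supports.

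Suppose that $r_-=0$; the case $r_+=0$ is symmetric. Then $k\ge0$, so $x_j$ divides $\xi_ix_j$ for $j\ne i$. Hence $\xi_i=f_i(x^r)\partial_i$ for a non-zero polynomial $f_i$. If $r_i>0$, local nilpotency forces $f_i$ to be constant, and $\partial_i\in\mathfrak u$. If $r_i=0$, we take repeated commutators of $\xi_i$ with the fields $\partial_j$, $r_j>0$, and again obtain $\partial_i\in\mathfrak u$. So (N) holds.

Suppose that $r_+$ and $r_-$ are non-zero. A term with $k>0$ can occur only if $k=1$, $r_-=e_j$ and $m=r_+-e_i$. If $m\ne0$, the system is special with $z=x_j$. The case $k<0$ is symmetric. So either all $\xi_i$ are constant fields and (N) holds, or the system is special.

In a special system, the only polynomial fields of weight $-\chi_i$ with value $\partial_i$ at the origin are the $\delta_{i,b}$. Up to a scalar, $\partial_z$ is the only field of its weight. Moreover,
\begin{equation}\label{delta}
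\delta_{i,b}\,z_a=(b-a)\,\partial_i(x^c),\qquad [\delta_{i,b},\delta_{j,b'}]=(b'-b)\,\partial_i\partial_j(x^c)\,\partial_z .
\end{equation}
The field $\partial_z$ is admissible if and only if all $z_a$ have non-negative degrees. The field $\delta_{i,b}$ is admissible if and only if $x_i$ has non-negative degrees and is not pinned at any $a\ne b$. Thus our system is transitive.

Conversely, take a transitive special system and choose $b_i$ so that each $\delta_{i,b_i}$ is admissible. Together with $\partial_z$, these fields generate a $T$-stable transitive Lie algebra of triangular, hence locally nilpotent, derivations. By Lemma~\ref{integrate}, (U) holds.

If all pinned variables are pinned at the same point, we can take all $b_i$ equal. Then the fields commute and (N) holds. If (N) holds, Lemma~\ref{conjugate} gives a $T$-stable commutative transitive algebra of admissible derivations. It contains a field $\delta_{i,b_i}$ for each $i$. By~\eqref{delta}, $b_i=b_j$ whenever $c_i,c_j>0$. So all pinned variables are pinned at this common point.
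\end{proof}

\section{Varieties with a prescribed boundary}\label{s5}

Our examples are specified by their boundary divisors. The following construction is the toric embedding of~\cite{HS} and~\cite[Section~3.4]{ADHL}. We include a proof in the form that we need.

Fix $c\in\Z^{n-1}_{\ge0}$ with $\sum c_i\ge2$ and a non-empty finite set $\mathcal A\subset\K$. Let $T$ scale $x_1,\ldots,x_{n-1}$ independently and scale $z$ like $x^c$.

\begin{lemma}\label{realize}
Consider finitely many distinct degree functions on $\K[x_1,\ldots,x_{n-1},z]$. Assume that each is the weighted degree in $x_1,\ldots,x_{n-1},z_a$ for some $a\in\mathcal A$, with coprime non-negative integer weights, and that for one of them all weights are positive. Then there is a normal projective $T$-variety $X$ with the special coordinate system $x_1,\ldots,x_{n-1},z$ whose boundary divisors give exactly these degree functions.
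\end{lemma}

\begin{proof}
Let $k=|\mathcal A|$. The functions $x_i$ and $z_a$, $a\in\mathcal A$, embed the open set $V\subset\A^n$ where they do not vanish as a closed subvariety of a torus of dimension $n-1+k$. To a valuation we attach the vector of its values on these functions.

Consider the given valuations and those of the divisors $\{x_i=0\}$ and $\{z_a=0\}$. Their vectors are distinct and primitive, and they generate $\Q^{n-1+k}$ as a cone. So they are the ray generators of a projective simplicial fan. Let $X$ be the normalization of the closure of $V$ in the corresponding toric variety.

Each valuation in our list is monomial in $x_1,\ldots,x_{n-1},z_a$ for some $a$. Its residue field has transcendence degree $n-1$ and is generated by monomials orthogonal to its ray. Hence it is a divisor on $X$.

Conversely, let $E$ be a prime divisor on $X$ outside $V$, and let $\sigma$ be the cone containing the vector of $E$ in its relative interior. The residues on $E$ of monomials in $\sigma^\perp$ generate a field of transcendence degree $n-1$. The values on the $k+1$ functions $x^c$, $z_a$ define a linear map
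\[
\pi\colon\Q^{n-1+k}\to\Q^{k+1}/\Q(1,\ldots,1).
\]
These functions are pairwise non-proportional elements of a two-dimensional space. So $\pi$ sends the vector of any valuation into one of the $k+1$ coordinate rays.

If all these rays contain non-zero images of generators of $\sigma$, then $\sigma^\perp$ has rank at most $n-2$, which is impossible. Any $k$ of the rays are linearly independent, so $\pi(\sigma)$ is zero or a single ray. If it is a ray, then $E$ lies over the corresponding point of $\mathcal A\cup\{\infty\}$, and the ratios of the other $k$ functions give $k-1$ independent monomials in $\sigma^\perp$ with constant residues. If it is zero, then $\sigma^\perp$ contains the $k$ monomials $z_a/x^c$, which are all functions of $z/x^c$.

In both cases the transcendence degree is at most $n-\dim\sigma$. Thus $\sigma$ is a ray, and in the second case $E$ is horizontal. It follows that $E$ is determined by $\sigma$, so it belongs to our list.
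\end{proof}

We use the following setting twice. The coordinates are $x_1,\ldots,x_k$, $u_1,\ldots,u_m$, $z$, where $x^c=x_1\cdots x_k$, and subsets $C_1,\ldots,C_m\subset\{1,\ldots,k\}$ are given. Define \emph{auxiliary divisors} by weighted degrees in these coordinates, listing the variables of degree one; all other variables have degree zero:
\[
E_j:\ x_j,\ z,\ \text{and the } u_l\text{ with }j\in C_l;\qquad F_l:\ u_l,\ z;\qquad F_0:\ z .
\]
Auxiliary divisors pin no variable.

\begin{lemma}\label{form}
Suppose that this special system is transitive and that the auxiliary divisors are among the boundary divisors. Then \textup{(A)} holds if and only if there are polynomials $p_l\in\K[x_j: j\in C_l]$ without constant and linear terms, and $P\in\K[x,u]$, such that the partial derivatives with respect to the coordinates
\[
x_j,\qquad u_l'=u_l-p_l,\qquad z'=z-P
\]
are admissible.
\end{lemma}

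\begin{proof}
Sufficiency follows from Lemma~\ref{integrate}. If (A) holds, then by Theorem~\ref{unipotent} and Lemma~\ref{conjugate} there is a commutative transitive algebra $\mathfrak h$ of admissible locally nilpotent derivations. Admissibility at the auxiliary divisors shows that every $\xi\in\mathfrak h$ satisfies
\[
\xi x_j\in\K x_j+\K,\qquad \xi u_l\in\K u_l+\K[x_j:j\in C_l],\qquad \xi z\in\K z+\K[x,u].
\]
Since $\xi$ is locally nilpotent, the first summands do not occur. We apply Lemma~\ref{straighten} to each $u_l$, and then to $z$ with $A=\K[x,u']$. In the resulting coordinates $\mathfrak h$ consists of constant fields, so it contains all of them. An affine change of these coordinates removes the constant and linear terms of the $p_l$.
\end{proof}

Let $Y_j$ and $Y'_l$ be the partial derivatives with respect to $x_j$ and $u'_l$ in the new coordinates. For $Y$ among them we have
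\begin{equation}\label{Y}
Yz_a=Y(P-ax^c).
\end{equation}
On $\K[x,u]$ they act by $Y_j=\partial_j+\sum_l(\partial_jp_l)\,\partial_{u_l}$ and $Y'_l=\partial_{u_l}$. The remaining partial derivative is $\partial_z$, which is admissible in any transitive system.

\section{Main results}\label{s6}

\begin{theorem}\label{three}
If $n\le3$, then \textup{(A)} implies \textup{(N)}.
\end{theorem}

\begin{proof}
Suppose that (A) holds and (N) fails. By Theorem~\ref{unipotent}, there is a transitive special system in which two variables are pinned at different points. So $n=3$, a divisor $D$ pins $x_1$ at $a$, and a divisor $D'$ pins $x_2$ at $a'\ne a$. Put
\[
w_i=\deg_Dx_i,\quad \gamma=\deg_Dx^c-\deg_Dz_a,\quad w_i'=\deg_{D'}x_i,\quad \gamma'=\deg_{D'}x^c-\deg_{D'}z_{a'} .
\]
Since $D$ does not pin $x_2$ and $D'$ does not pin $x_1$, we have
\[
0\le w_1<\gamma\le w_2,\qquad 0\le w_2'<\gamma'\le w_1' .
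\]
Let $U$ be as in Lemma~\ref{conjugate}. We claim that $\xi x_1$ is constant for every homogeneous $\xi\in\Lie U$.

If $\xi x_1\ne0$, we can write $\xi x_1=\lambda x^mz_{b_1}\cdots z_{b_k}$ with $\lambda\ne0$ and $m\ge0$. For $b\ne a$ we have $\deg_Dz_b=\deg_Dx^c>w_1$. So all $b_i$ are equal to $a$. Next, $\deg_{D'}z_a=\deg_{D'}x^c\ge w_1'>0$, so $k\le1$.

Suppose that $k=1$. Admissibility at $D'$ gives $c_1=1$ and $m_1=0$. Admissibility at $D$ then gives $(m_2+c_2)w_2\le\gamma$, so $c_2=1$ and $m_2=0$. Thus $\xi x_1=\lambda z_a$, and $\xi$ has weight $\chi_2$. Hence $\xi x_2\in\K x_2^2$, so $\xi x_2=0$. Also $\xi z_a=\alpha x_2z_a+\beta x_2^2x_1$ for some $\alpha,\beta\in\K$. The derivation $\xi$ acts nilpotently on the $\K(x_2)$-span of $x_1$ and $z_a$, so $\alpha=\beta=0$. But then
\[
\xi z_{a'}=(a-a')\lambda x_2z_a
\]
has degree at least $\deg_{D'}x^c>\deg_{D'}z_{a'}$ at $D'$, a contradiction.

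So $k=0$. The inequality $w_1<w_2$ gives $m_2=0$, and local nilpotency gives $m_1=0$. The claim is proved. By symmetry, $\xi x_2$ is constant as well.

A homogeneous element of $\Lie U$ is therefore either a multiple of some $\delta_{i,b}$, or it annihilates $x_1$ and $x_2$ and has the form $g(x_1,x_2)\partial_z$. By Lemma~\ref{straighten}, an additive action contained in $U$ has a basis
\[
\partial_1+(\partial_1P)\partial_z,\qquad\partial_2+(\partial_2P)\partial_z,\qquad\partial_z
\]
with $P\in\K[x_1,x_2]$. Admissibility of the first field at $D$ implies that $\partial_1(P-ax^c)$ does not contain the monomial $x^c/x_1$. So the coefficient of $x^c$ in $P$ is $a$. The second field and the divisor $D'$ show that this coefficient is $a'$, a contradiction.
\end{proof}

\begin{theorem}\label{counter}
For every $n\ge4$ there is a smooth projective variety of dimension $n$ with a torus action of complexity one that satisfies \textup{(A)} but not \textup{(N)}.
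\end{theorem}

\begin{proof}
Take coordinates $s,t,u,z$ with $x^c=st^2$. Lemma~\ref{realize} gives a projective fourfold $X$ with two boundary divisors, defined by the following weights:
\[
D_0:\ (s,t,u,z_0)\mapsto(2,1,2,2),\qquad D_1:\ (s,t,u,z_1)\mapsto(1,2,2,3).
\]
The divisor $D_0$ pins only $t$, at $0$, and $D_1$ pins only $s$, at $1$. So the system is transitive, and (N) fails by Theorem~\ref{unipotent}.

The fields~\eqref{four} commute and are triangular. They send $s$ and $t$ to constants, and they send $u$ to a constant or to $2t$. Their values on $z_0$ are $t^2-u,\ 0,\ -s,\ 1$, of degree at most $2$ at $D_0$. Their values on $z_1=z-st^2$ are $-u,\ -2st,\ -s,\ 1$, of degree at most $3$ at $D_1$. Hence the fields are admissible, and (A) holds.

Let $\widetilde X\to X$ be a projective $\Aut^0(X)$-equivariant resolution~\cite{Ko}. Then $X'=\widetilde X\times(\P^1)^{n-4}$ has a torus action of complexity one and satisfies~(A). The morphism $f\colon X'\to X$ is proper and $f_*\mathcal O_{X'}=\mathcal O_X$. By Blanchard's lemma~\cite[Proposition~4.2.1]{BSU}, any action of a connected group on $X'$ descends to $X$. A normalized additive action on $X'$ would thus give a $T$-normalized vector group acting faithfully on $X$ with an open orbit. Being commutative, this group would have dimension four, contradicting the failure of (N).
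\end{proof}

We now show that condition (A) can depend on the position of the special points. In the setting of Lemma~\ref{form}, take $k=4$, $m=2$, $C_1=\{1,2\}$ and $C_2=\{2,3\}$. Let $a_1,\ldots,a_4\in\K$ be distinct. Define divisors $B_1,\ldots,B_4$ by the weights
\[
B_i:\quad x_i\mapsto1,\qquad x_j\mapsto2\ \ (j\ne i),\qquad u_1,u_2\mapsto2,\qquad z_{a_i}\mapsto5 .
\]
Let $X_a$ be a projective variety of dimension seven whose boundary consists of the $B_i$ and the auxiliary divisors. The vectors in the proof of Lemma~\ref{realize} do not depend on $a=(a_1,\ldots,a_4)$, and we use the same fan for all $a$. So the varieties $X_a$ have the same combinatorial data. They differ only in the position of the special points $a_1,\ldots,a_4,\infty$.

\begin{theorem}\label{moduli}
The variety $X_a$ satisfies \textup{(A)} if and only if $a_1+a_3=a_2+a_4$.
\end{theorem}

\begin{proof}
The divisor $B_i$ pins only $x_i$, at $a_i$. So the system is transitive and Lemma~\ref{form} applies.

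Assume (A), and take $p_1,p_2,P$ as in that lemma. Admissibility at $B_4$ shows that $Y_ju_l=\partial_jp_l$ is linear, so $p_l$ is a quadratic form. Let $\alpha_1$ and $\alpha_2$ be the coefficients of $x_1x_2$ in $p_1$ and of $x_2x_3$ in $p_2$. Let $b$, $b_1$, $b_2$ be the coefficients in $P$ of $x^c$, $u_1x_3x_4$, $u_2x_1x_4$.

The monomial $x^c/x_i$ has degree $6$ at $B_i$, so it does not occur in $Y_iz_{a_i}$. Computing its coefficient by~\eqref{Y}, we get
\[
a_1=b+\alpha_1b_1,\qquad a_2=b+\alpha_1b_1+\alpha_2b_2,\qquad a_3=b+\alpha_2b_2,\qquad a_4=b .
\]
Hence $a_1+a_3=a_2+a_4$.

Conversely, assume this equality and put
\[
p_1=x_1x_2,\qquad p_2=x_2x_3,\qquad P=a_4x^c+(a_1-a_4)u_1x_3x_4+(a_3-a_4)u_2x_1x_4 .
\]
Each $Y_ju_l$ is zero or a variable with index in $C_l$, so its degree does not exceed that of $u_l$ at any boundary divisor. Further,
\[
Y_jz_{a_i}=(a_j-a_i)\,x^c/x_j+(\text{terms }u_lx_h\text{ with }h\notin C_l),
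\]
and $Y_l'z_{a_i}$ is a multiple of $x_3x_4$ or of $x_1x_4$. These polynomials have degree at most $5$ at $B_i$. They have degree at most $1$ at every $E_j$ and $F_l$, and do not involve $z$. So all the fields are admissible.
\end{proof}

By Lemmas~\ref{integrate} and~\ref{conjugate}, condition (A) for a transitive special system depends only on the list of its boundary degree functions. We take this list as the input in the next statement.

\begin{theorem}\label{hard}
It is NP-hard to decide whether a normal projective variety with a given transitive special system and special points $0,1,\infty$ satisfies \textup{(A)}.
\end{theorem}

\begin{proof}
We reduce from the problem of exact cover by $3$-sets, which is NP-complete~\cite{GJ}. Given three-element subsets $C_1,\ldots,C_m$ of $\{1,\ldots,3q\}$, it asks whether some $q$ of them form a partition.

We use the setting of Lemma~\ref{form} with $k=3q+1$. Write $s=x_{3q+1}$ and $t=x_1\cdots x_{3q}$, so that $x^c=st$. For $j\le3q$ and all $l$, define
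\begin{align*}
D_0&:\quad s\mapsto3,\quad x_j\mapsto1,\quad u_l\mapsto3,\quad z_0\mapsto3q;\\
D_1&:\quad s\mapsto1,\quad x_j\mapsto2,\quad u_l\mapsto4,\quad z_1\mapsto6q-1 .
\end{align*}
Let $X$ have $D_0$, $D_1$ and the auxiliary divisors as its boundary. This list is produced in polynomial time. The divisor $D_0$ pins exactly $x_1,\ldots,x_{3q}$, at $0$, and $D_1$ pins only $s$, at $1$. So the system is transitive. We prove that (A) holds if and only if an exact cover exists. Write $Y_s$ for $Y_{3q+1}$.

Suppose that the sets $C_l$, $l\in L$, form an exact cover. Put
\[
p_l=\prod_{j\in C_l}x_j\quad(1\le l\le m),\qquad Q=\prod_{l\in L}(p_l-u_l),\qquad P=sQ .
\]
Then $Y_ju_l=\partial_jp_l$ has degree at most $2$ at $D_0$ and at most $4$ at $D_1$. For $j\le3q$ and $l\in L$ we have
\begin{align*}
Y_sz_0&=Q,& Y_jz_0&=0,& Y_l'z_0&=-sQ/(p_l-u_l),\\
Y_sz_1&=Q-t,& Y_jz_1&=-st/x_j,& Y'_lz_1&=-sQ/(p_l-u_l),
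\end{align*}
while $Y_l'z=0$ for $l\notin L$. The first row has degree at most $3q$ at $D_0$. The second row has degree at most $6q-1$ at $D_1$, since every monomial of $Q-t$ contains some $u_l$. The conditions at the auxiliary divisors hold because the sets $C_l$, $l\in L$, are disjoint. Thus (A) holds.

Conversely, assume (A) and take $p_l$ and $P$ as in Lemma~\ref{form}. Admissibility at $D_1$ shows that each $p_l$ has total degree at most three. So on $\K[x,u]$ the function $\deg_{D_0}$ is also the weighted degree in the variables $s,x_j,u'_l$, with weights $3,1,3$. By~\eqref{Y}, all partial derivatives of $P$ in these variables have weighted degree at most $3q$.

The monomial $t$ has degree $6q$ at $D_1$, so it does not occur in $Y_sz_1=Y_sP-t$. Hence it occurs in $Y_sP$, written in the variables $s,x_j,u_l$. Therefore $P$, written in the variables $s,x_j,u_l'$, contains a monomial $s\,x^\mu(u')^\nu$, with $x^\mu$ not involving $s$, such that $t$ occurs in $x^\mu\prod_lp_l^{\nu_l}$. In particular, $|\mu|+3|\nu|\ge3q$.

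If $\mu_j>0$ for some $j$, then $Y_jP$ has degree at least $3q+2$, which is impossible. So $\mu=0$, and the bound on $Y_sP$ gives $|\nu|=q$. Thus $t$ is a product of $q$ monomials, each occurring in some $p_l$. All of them must be cubic and square-free, so each is $\prod_{j\in C_l}x_j$ for some $l$. This is an exact cover.
\end{proof}

Theorems~\ref{normalized} and~\ref{three}--\ref{hard} together prove the Theorem of the Introduction.

\section{Corollaries and examples}\label{s7}

In two situations the toric theorem survives without change.

\begin{corollary}
If $n\le2$ or the group $\Cl(X)$ has rank one, then \textup{(N)}, \textup{(A)} and \textup{(U)} are equivalent.
\end{corollary}

\begin{proof}
By Theorem~\ref{unipotent}, if (U) holds and (N) fails, there is a transitive special system with two variables pinned at different points. This requires $n\ge3$. It also requires two boundary divisors, because one divisor pins variables at no more than one point. Finally, the boundary divisors freely generate $\Cl(X)$, since $\K[x]$ is factorial and has only constant units.
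\end{proof}

Combining Theorems~\ref{normalized} and~\ref{three} gives a finite test for threefolds.

\begin{corollary}
A normal complete rational threefold with a faithful action of a two-dimensional torus has an additive action if and only if it has a frame as in assertion~\textup{(1)} of the Theorem.
\end{corollary}

\begin{example}
On the quadric $y_0y_4=x_1x_2-x_3^2$ in $\P^4$, the chart $y_0=1$ has coordinates $x_1,x_2,x_3$ with $r=(1,1,-2)$. There is one boundary divisor. It lies with multiplicity one over $x^r=1$, and all three coordinates have degree one at it. So the quadric has a normalized additive action by Theorem~\ref{normalized}.
\end{example}

\begin{example}
Let $X$ be the variety of complete flags in $\K^3$. Its big cell has special coordinates $x_1,x_2,z$ with $x^c=x_1x_2$. The two boundary divisors are given by
\[
(x_1,x_2,z_0)\mapsto(0,1,0),\qquad (x_1,x_2,z_1)\mapsto(1,0,0).
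\]
They pin $x_1$ at $0$ and $x_2$ at $1$. By Theorems~\ref{unipotent} and~\ref{three}, condition (U) holds and (A) fails, in agreement with~\cite{A}. Thus (U) and (A) first differ in dimension three, while (A) and (N) first differ in dimension four.
\end{example}

\end{document}
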